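\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hk}{\mathsf{p}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The sharp curvature condition in the Hardy--Sobolev inequality\\ with the Spectral Dirichlet Laplacian of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent{\bf Abstract.} We determine which smooth boundaries force the best constant to be attained in the Hardy--Sobolev inequality with a boundary singularity for the Spectral Dirichlet Laplacian. The answer covers every order $0<s<\frac n2+1$. For $C^1$ boundaries we replace regular variation of the averaged boundary by an integral condition, and we show that this condition is sharp.

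\medskip\noindent{\bf Mathematics Subject Classification:} 35R11, 49J10, 35K08}

\section{Introduction}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with $0\in\partial\Omega$. We ask when the best constant $\cS(\Omega)$ in
\begin{equation}\label{HS}
\cS(\Omega)\,\big\||x|^{\sigma-s}u\big\|^2_{L_q(\Omega)}\le\langle(-\Delta)^s_{Sp}u,u\rangle,\qquad q:=\frac{2n}{n-2\sigma},
\end{equation}
is attained. Here $(-\Delta)^s_{Sp}$ is the $s$-th spectral power of the Dirichlet Laplacian, and throughout
$$0<s<\tfrac n2+1,\qquad 0<\sigma<\min\big(s,\tfrac n2\big).$$
For $s\ge\frac n2+1$ and smooth $\Omega$, the first eigenfunction violates (\ref{HS}), by Hopf's lemma.

We always assume that near the origin $\Omega=\{x_n>F(x')\}$, where $F\in C^1$, $F(0)=0$ and $\nabla F(0)=0$. Elsewhere $\partial\Omega$ is arbitrary. Let $f(\tau)$, $f_1(\tau)$, $f_2(\tau)$ be the mean values of $F$, $F^2$, $|\nabla F|^2$ over the sphere $|x'|=\tau$. The following is known.
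\begin{itemize}
\item For $s=1$, the constant is attained in cones \cite{Egn}. In bounded domains it is attained if the principal curvatures at $0$ are negative \cite{GK}, if the mean curvature is negative \cite{GR}, or under an average concavity assumption \cite{DN}. With a strong Hardy potential, a global mass takes over the role of curvature; see \cite{GR2}. For the Hardy inequality ($\sigma=0$), small neighbourhoods of the origin have the half-space constant \cite{Fall}.
\item For $0<s<1$, Ustinov \cite{U} proved attainability in the half-space. He also proved it in $\Omega$ under three assumptions: $f<0$; $f$ varies regularly with an exponent $\alpha\in[1,n-2s+3)$; and $\tau f_2(\tau)/f(\tau)\to0$. As far as we know, this is the strongest result on (\ref{HS}) for fractional $s$.
\end{itemize}

We say that the boundary \emph{forces attainability} if the best constant is attained in every bounded domain that coincides with $\Omega$ near the origin. Our results are as follows.
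\begin{itemize}
\item The boundary forces attainability if, with a certain $C_0=C_0(n,s,\sigma)$,
\begin{equation}\label{cond}
\lim_{r\to0}\int_r^{r_0}\frac{f(\tau)+C_0\tau f_2(\tau)}{\tau^{n-2s+4}}\,d\tau=-\infty
\end{equation}
(Theorem \ref{suff}). This contains the main theorem of \cite{U}. It needs neither regular variation nor a sign of $f$, and it admits the endpoint $\alpha=n-2s+3$ and orders $s\ge1$.
\item If $f\le0$ and $\tau f_2\le|f|/(2C_0)$, then (\ref{cond}) is also \emph{necessary} (Theorem \ref{crit}). The term with $f_2$ cannot be omitted (Remark \ref{f2rem}).
\item A $C^\infty$ boundary forces attainability \emph{if and only if} there is an integer $j$ with
\begin{equation}\label{taylor}
\begin{gathered}
2\le2j\le n-2s+3,\qquad F(x')=O(|x'|^{j+1}),\\
\Delta^iF(0)=0\ \text{ for }1\le i<j,\qquad\Delta^jF(0)<0
\end{gathered}
\end{equation}
(Theorem \ref{crit}). In particular, negative mean curvature forces attainability exactly when $s\le\frac{n+1}2$.
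\end{itemize}
The endpoint case and the necessity appear to be new even for $s=1$. Two questions are not settled here. For general $C^1$ boundaries there is a gap between Theorems \ref{suff} and \ref{nonex}. Also, when the boundary does not force attainability, both behaviours occur (Remark \ref{both}), and we do not classify the domains.

In Sec.~2 we pass to the dual problem, as in \cite{Lieb}, and prove a symmetrization inequality with a remainder. Sec.~3 contains heat kernel bounds. Sec.~4 treats the half-space and compactness, in the spirit of \cite{Lions}. The sufficient condition is proved in Sec.~5 and the converse in Sec.~6. The estimates they rely on are derived in Secs.~7 and 8.

The idea of transplanting a half-space extremal by a shear comes from \cite{DN,U}. In place of the extension problem used in \cite{U}, we use a logarithmic test function of the kind familiar from \cite{DV,Leo}. Lemma \ref{sym} refines the polarization argument of \cite{BT,BS}; see \cite{Bet} for the equality cases. The proof of (\ref{gain}) is modelled on the decomposition of a Brownian path at its minimum \cite{Wil}.

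\medskip
\textbf{Notation.} We put
$$H:=\R^n_+,\qquad N:=n-2s+2>0,\qquad p:=\tfrac q{q-1}\in(1,2),\qquad\omega(r):=\min(r,r^{-1}).$$
$\mathbb B_r$ and $\mathbb S_r$ are the ball and the sphere of radius $r$ about $0$. The cone $K:=\{x_n>-\eta|x|\}$ has a small $\eta>0$, fixed in Lemma \ref{cone}. Functions are extended by zero. Positive constants $C,c$ depend only on $n,s,\sigma$ unless stated otherwise, and $\asymp$ denotes a two-sided bound.

\section{Preliminaries}
For an open set $U$, let $P^U_t$ and $\hk^U_t$ be the Dirichlet heat semigroup and its kernel. Put
$$G_U:=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}P^U_t\,dt,\qquad\cE_U[g]:=\langle G_Ug,g\rangle,\qquad\|g\|_*:=\big\||x|^{s-\sigma}g\big\|_{L_p}.$$
In (\ref{HS}), $u$ runs over the completion of the domain of $(-\Delta)^{s/2}_{Sp}$ in the norm $\|(-\Delta)^{s/2}_{Sp}u\|_{L_2}$. So $1/\cS(U)$ is the squared norm of $|x|^{\sigma-s}(-\Delta)^{-s/2}_{Sp}:L_2\to L_q$. Passing to the adjoint gives
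$$\frac1{\cS(U)}=\cT(U):=\sup_{\|g\|_*=1}\cE_U[g],$$
and the two constants are attained simultaneously. Since the kernels are nonnegative, we consider only $g\ge0$. A \emph{maximizer} is such a $g$ with $\|g\|_*=1$ and $\cE_U[g]=\cT(U)$. It satisfies
\begin{equation}\label{EL}
G_Ug=\cT(U)\,|x|^{(s-\sigma)p}g^{p-1}.
\end{equation}
We write $\cT_0:=\cT(H)$. The energy $\cE_U[g]$ increases with $U$. The dilations $g_\eps(x):=\eps^{-\frac{n+2s}2}g(x/\eps)$ preserve $\|\cdot\|_*$, and $\cE_{\eps U}[g_\eps]=\cE_U[g]$.

For $x\in H$ let $X=(x',z)\in\R^{n-1}\times\R^3$ with $|z|=x_n$, and put $\hat g(X):=g(x)/x_n$. Then
\begin{equation}\label{lift}
P^H_tg(x)=x_n\,(e^{t\Delta}\hat g)(X),\qquad G_H(x,y)=Cx_ny_n\int_{\mathbb S^2}|X-(y',y_n\zeta)|^{-N}d\zeta .
\end{equation}

Let $\gamma$ be Brownian motion with generator $\Delta$. Define a measure on paths of finite duration $T$ by
$$\mu_g(\mathcal A):=\frac1{\Gamma(s)}\int_0^\infty T^{s-1}\int g(x)\,\mathbb E_x\big[g(\gamma_T);\ \gamma|_{[0,T]}\in\mathcal A\big]\,dx\,dT .$$
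Then $\cE_U[g]=\mu_g(\gamma\subset U)=\sup_\cC\mu_g(\gamma\subset\cC)$, the supremum being over compact $\cC\subset U$. For functions of time we write
$$[a,b]:=\frac1{\Gamma(s)}\int_0^\infty T^{s-1}\int_0^Ta(t)\,b(T-t)\,dt\,dT .$$

We denote by $g^*$ the function whose restriction to each $\mathbb S_r$ is the symmetric decreasing rearrangement of $g|_{\mathbb S_r}$ about $re_n$. For an open (compact) set $U$, the set $U^*$ is the corresponding union of open (closed) caps. Clearly $\|g^*\|_*=\|g\|_*$.

\begin{prop}[\cite{BS}]\label{BSprop}
Let $\phi_0,\dots,\phi_m\ge0$ be functions on $\mathbb S_1$, and let $k_1,\dots,k_m\ge0$ be nonincreasing. Then $\int\prod\phi_j(x_j)\prod k_j(|x_j-x_{j-1}|)\,dx_0\cdots dx_m$ does not decrease when every $\phi_j$ is replaced by $\phi_j^*$.
\end{prop}

\begin{lemma}\label{sym}
Let $U\subset K$ be open, and let $g\ge0$ be locally bounded outside $0$. Let $\Pi$ be an open half-space with $0\in\partial\Pi$, let $\pi$ be the reflection in $\partial\Pi$, and put $g_\vee:=\max(g,g\circ\pi)$. Then $\cE_U[g]+\mathcal D\le\cE_{U^*}[g^*]$, where
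$$\mathcal D:=\mu_{g_\vee}\big(\gamma\subset\Pi\cap(U\cup\pi U),\ \gamma\not\subset U,\ \gamma\not\subset\pi U\big).$$
\end{lemma}
\begin{proof}
Fix a compact $\cC\subset U$, a time $T$ and $m=2^i$. Let $\hk$ be the free heat kernel at time $T/m$. Put $\phi_0=\phi_m=g\chi_\cC$ and $\phi_j=\chi_\cC$ for the other $j$. Then
$$I_m:=\int\prod\phi_j(x_j)\prod\hk(x_{j-1},x_j)\,dx_0\cdots dx_m\ge\int g(x)\,\mathbb E_x[g(\gamma_T);\gamma\subset\cC]\,dx .$$
For $x,y\in\Pi$, the matrix of values of $\hk$ between $\{x,\pi x\}$ and $\{y,\pi y\}$ equals $\hk^\Pi(x,y)$ times the identity plus $\hk(x,\pi y)$ times the matrix of ones. Expanding, we write $I_m$ as a sum, over the partitions of $\{0,\dots,m\}$ into intervals $B$, of integrals over $\Pi^{m+1}$ of
$$\prod_B\Big(\prod_{j\in B}\phi_j(x_j)+\prod_{j\in B}\phi_j(\pi x_j)\Big)$$
with nonnegative weights.

Now polarize: replace $\phi_j(x)$ and $\phi_j(\pi x)$, $x\in\Pi$, by their maximum and minimum. No bracket decreases. Consider the partition with a single interval, whose weight is $\prod\hk^\Pi$. Suppose that all $x_j$ lie in $\cC\cup\pi\cC$, but not all in $\cC$ and not all in $\pi\cC$. Then the bracket grows from $0$ to at least $(g\chi_\cC)_\vee(x_0)\,(g\chi_\cC)_\vee(x_m)$.

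By Proposition \ref{BSprop}, applied for fixed radii, the polarized integral is at most the one built from $g^*$ and $\cC^*$. As $m\to\infty$ the latter tends to $\int g^*\,\mathbb E_x[g^*(\gamma_T);\gamma\subset\cC^*]\,dx$, because $\cC^*$ is closed. Also $\cC^*\subset U^*$. It remains to apply Fatou's lemma to the increment, integrate in $T$, and let $\cC$ exhaust $U$.
\end{proof}

\section{Estimates of heat kernels}
Since $q>2$ and $N>0$, we can fix $\beta<1$ close to $1$ and a small $\theta\in(0,\min(1,\frac N2))$ such that
$$\nu:=\frac N2-1+\beta>\frac{N/2+\theta}{q-1},\qquad\lambda:=\frac{n+2s+2\beta-\theta}4>\max(s,1).$$

\begin{lemma}\label{cone}
If $\eta$ is small, then for every open $U\subset K$
\begin{equation}\label{heat}
\hk^U_t(x,y)\le C\min\Big(1,\frac{|x|}{\sqrt t}\Big)^\beta\min\Big(1,\frac{|y|}{\sqrt t}\Big)^\beta t^{-\frac n2}e^{-\frac{|x-y|^2}{Ct}} .
\end{equation}
The same holds for $U=\Omega$ and its dilates, with $C=C(\Omega)$.
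\end{lemma}
\begin{proof}
Take $\beta_1\in(\beta,1)$. For small $\eta$, the first Dirichlet eigenvalue of the cap $\mathbb S_1\cap\{x_n>-2\eta\}$ is close to $n-1$, so it exceeds $\beta_1(\beta_1+n-2)$. Extend the eigenfunction to a homogeneous function $\psi$ of degree $\beta_1$. In $K$ we have $\psi\asymp|x|^{\beta_1}$ and $-\Delta\psi\asymp|x|^{\beta_1-2}$. If $\tau$ is the exit time from $K\cap\mathbb B_{\sqrt t}$, Dynkin's formula gives
$$P^U_t1(x)\le\mathbb P_x(|\gamma_\tau|=\sqrt t)+t^{-1}\mathbb E_x\tau\le C(|x|/\sqrt t)^{\beta_1}.$$
For $U=\Omega$ this argument works for small $t$. The bound extends to all $t$ because $\sup P_t^\Omega1$ decays exponentially. The semigroup property gives $\hk^U_t(x,y)\le Ct^{-n/2}P^U_{t/3}1(x)\,P^U_{t/3}1(y)$. A weighted geometric mean of this bound and the Gaussian bound is (\ref{heat}).
\end{proof}

It is convenient to use the dilation invariant quantities
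$$d\fm:=|x|^{-n}dx,\qquad h:=|x|^{\frac{n+2s}2}g,\qquad\kk_U(x,y):=(|x||y|)^{\frac{n-2s}2}G_U(x,y).$$
Then $\|g\|_*=\|h\|_{L_p(\fm)}$ and $\cE_U[g]=\iint\kk_U\,h\,h\,d\fm\,d\fm$. Fix $s'\in(\sigma,\min(s,\frac n2))$. Integrating (\ref{heat}) in $t$, we get
\begin{equation}\label{kbar}
\kk_U\le C\bar\kk,\qquad\bar\kk(x,y):=\omega\Big(\frac{|x|}{|y|}\Big)^\nu\Big(\frac{|x|+|y|}{|x-y|}\Big)^{n-2s'}.
\end{equation}
The norm of $\bar\kk(x,\cdot)$ in $L_m(\fm)$ does not depend on $x$, and it is finite for $1\le m<\frac n{n-2s'}$. By Young's inequality,
\begin{equation}\label{young}
\bar\kk:L_{m_1}(\fm)\to L_{m_2}(\fm)\quad\text{is bounded if}\quad0\le\tfrac1{m_1}-\tfrac1{m_2}<\tfrac{2s'}n .
\end{equation}
As $\frac1p-\frac1q=\frac{2\sigma}n$, this proves (\ref{HS}). For the same reason, the parts of $\bar\kk$ on $\{\omega(|x|/|y|)<e^{-\ell}\}$ and on $\{|x-y|<\delta|x|\}$ have norms $O(e^{-\nu\ell})$ and $o_\delta(1)$ from $L_p$ to $L_q$.

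We shall use the majorants
\begin{gather*}
\cM(r):=r^{-\frac{n+2s}2}\min\big(r^\theta,r^{-\frac N2-\theta}\big),\qquad\kappa(r):=\min(r^\theta,r^{-N}),\\
\Xi_\eps(t,r):=r^{-\frac{n+2s+2}2}\,\kappa(r/\eps)^{\frac12}\min\Big(\frac r{\sqrt t},\Big(\frac{r^2}t\Big)^\lambda\Big).
\end{gather*}
The function $\cM$ decreases, and $\cM_\eps$ denotes its dilate. Direct integration, using $\lambda>\max(s,1)$, gives
\begin{equation}\label{XiXi}
[\Xi_\eps,\Xi_\eps](r)=Cr^{-n}\kappa(r/\eps),\qquad\int|y|\,\cM_\eps(|y|)\,dy=C\eps^{N/2}.
\end{equation}
For $\alpha\ge0$ put
$$D_\alpha:=\{x_n>-\alpha|x|^2\},\qquad U_\alpha:=K\cap D_\alpha,\qquad d_\alpha(x):=\operatorname{dist}(x,\partial D_\alpha).$$
Thus $U_0=H$, and for $\alpha>0$ the set $D_\alpha$ is the exterior of a ball of radius $\frac1{2\alpha}$ through $0$.

\begin{lemma}\label{bdry}
If $0\le g\le\cM_\eps$, $x\in U_\alpha$ and $\alpha|x|\le2$, then $P_t^{U_\alpha}g(x)\le Cd_\alpha(x)\,\Xi_\eps(t,|x|)$.
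\end{lemma}
\begin{proof}
We may take $\eps=1$. Let $r=|x|$ and $\rho=\frac14\min(r,\sqrt t)$. Every $\xi\in\partial D_\alpha$ is touched by a ball of radius $\rho$ lying outside $D_\alpha$. We use the classical barrier estimate: a caloric function $w\ge0$ in $(U_\alpha\cap\{|y-\xi|<\rho\})\times(t-\rho^2,t]$ that vanishes on $\partial U_\alpha$ satisfies $w(y,t)\le C\rho^{-1}|y-\xi|\sup w$. Starting from (\ref{heat}), apply it in $y$ at $\xi=0$, and then in $x$ at the nearest point of $\partial D_\alpha$. This gives
$$\hk_t^{U_\alpha}(x,y)\le C\frac{d_\alpha(x)}\rho\min\Big(1,\frac{|y|}\rho\Big)\Big(\frac\rho{\sqrt t}\Big)^\beta\min\Big(1,\frac{|y|+\rho}{\sqrt t}\Big)^\beta t^{-\frac n2}e^{-\frac{|x-y|^2}{Ct}}.$$
For $t\le r^2$, split the integral at $|y|=r/2$:
$$\frac{P_t^{U_\alpha}g(x)}{d_\alpha(x)}\le\frac{C\cM(r)}{\sqrt t}+\frac C{r^{n+2}}\int_{|y|<r}|y|\,\cM\,dy\le C\,\Xi_1(t,r).$$
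For $t\ge r^2$ we get
$$\frac{P_t^{U_\alpha}g(x)}{d_\alpha(x)}\le\frac C{r^{n+1}}\Big(\frac{r^2}t\Big)^{\frac n2+\beta}\int\min\Big(\frac{|y|}r,\frac{|y|^\beta}{r^\beta}\Big)\cM\,e^{-\frac{|y|^2}{Ct}}dy .$$
If $r\ge1$, the integral is at most $C/r$, which suffices since $\lambda\le\frac n2+\beta$. If $r\le1$, use $\cM\le|y|^{(\theta-n-2s)/2}$. The right-hand side is then at most $Cr^{\beta-1}t^{-\lambda}=C\,\Xi_1(t,r)$.
\end{proof}

\begin{lemma}\label{fisher}
Let $g\in C^1_0(H)$, $g\ge0$, satisfy
\begin{equation}\label{class}
g+x_n^2\frac{|\nabla g|^2}g\le C\frac{x_n}{|x|}\,\cM_\eps(|x|).
\end{equation}
Then $a:=P^H_tg$ satisfies $a\le Cx_n\Xi_\eps(t,|x|)$ and $|\nabla a|^2/a\le Cx_n^{-1}\Xi_\eps(t,|x|)$.
\end{lemma}
\begin{proof}
The first bound is Lemma \ref{bdry} with $\alpha=0$. Put $r=|x|$ and $\mathcal F[\phi]:=|\nabla\phi|^2/\phi$. By (\ref{lift}) it remains to show that $x_n^2\mathcal F[e^{t\Delta}\hat g](X)\le C\,\Xi_\eps$.

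The functional $\mathcal F$ is subadditive. By the Cauchy inequality, $\mathcal F[e^{t\Delta}\phi](X)$ is bounded by each of
$$e^{t\Delta}\mathcal F[\phi](X)\qquad\text{and}\qquad\int\frac{|X-Y|^2}{4t^2}\,\hk_t(X,Y)\,\phi(Y)\,dY .$$
Suppose that $t\ge r^2$, or that $\phi$ vanishes for $|Y-X|<r/4$. Then the second bound gives $x_n^2\mathcal F[e^{t\Delta}\phi]\le Ce^{2t\Delta}\phi$, which is at most $C\,\Xi_\eps$ when $\phi\le\hat g$.

It remains to treat $t\le r^2$ and $\phi=\chi^2\hat g$, where the cut-off $\chi$ equals $1$ for $|Y-X|<r/4$ and $0$ for $|Y-X|>r/2$. By (\ref{class}), $\mathcal F[\phi]\le Cr^{-1}\cM_\eps(r)|z|^{-2}$. In $\R^3$ we have $e^{t\Delta}|z|^{-2}\le C|z|^{-2}$. So the first bound gives $x_n^2\mathcal F[e^{t\Delta}\phi]\le C\cM_\eps(r)/r\le C\,\Xi_\eps$.
\end{proof}

\section{Attainability of $\cS(\R^n_+)$}
If $\|g\|_*=1$, a \emph{scale} of $g$ is a number $\eps$ with $\int_{|x|<\eps}h^pd\fm=\frac12$.

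\begin{lemma}\label{tight}
Let $U$ satisfy (\ref{kbar}) and $\cT(U)\ge\cT_0$. Let $\|g\|_*=1$ and $\cE_U[g]\ge(1-\delta)\cT(U)$, and let $\eps$ be a scale of $g$. Then for every integer $\ell\ge1$
$$\int_{|\log(|x|/\eps)|>\ell^2}h^p\,d\fm\le C(\delta+\ell^{-1/p}),$$
where $C$ depends on $U$ only through the constant in (\ref{kbar}).
\end{lemma}
\begin{proof}
One of the shells $j\ell<\log(|x|/\eps)<(j+1)\ell$, $0\le j<\ell$, carries $h^p$-mass at most $1/\ell$. Let $m\le\frac12$ be the mass beyond it. Split $h$ into the inner part, the shell and the outer part. Then
$$(1-\delta)\cT(U)\le\cT(U)\big((1-m)^{2/p}+m^{2/p}\big)+C\ell^{-1/p}+Ce^{-\nu\ell}.$$
Since $2/p>1$, the bracket is at most $1-cm$. This bounds $m$. The mass near the origin is treated in the same way.
\end{proof}

\begin{theorem}\label{compact}
The constant $\cS(H)$ is attained. Moreover, $\cS(\Omega)\le\cS(H)$, and $\cS(\Omega)$ is attained if this inequality is strict.
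\end{theorem}
\begin{proof}
Every compact subset of $H$ has a dilate inside $\Omega$. Hence $\cT(\Omega)\ge\cT_0$.

Take a maximizing sequence in $H$, dilated to have scale $1$, and assume $h_j\rightharpoonup h$ in $L_p(\fm)$. By Lemma \ref{tight} and the remark after (\ref{young}), the kernel may be restricted, with uniformly small error, to a compact set that avoids $x=0$, $y=0$ and $x=y$. There it is bounded and defines a compact operator. So the energies converge, and the limit is a maximizer.

The same argument works in $\Omega$ if the scales $\eps_j$ do not tend to $0$. If $\eps_j\to0$, pass to $U_j=\Omega/\eps_j$. Almost every Brownian path either lies in $H$ or leaves $\overline H$, so $\hk_t^{U_j}\to\hk_t^H$ almost everywhere. By (\ref{heat}), $\kk_{U_j}\to\kk_H$ boundedly and almost everywhere on the compact sets above. Hence $\cT(\Omega)=\cE_H[g]\le\cT_0$, where $g$ is the weak limit.
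\end{proof}

\begin{lemma}\label{decay}
Let $U\subset K$ and $\cT(U)\ge\cT_0$, and let $g$ be a maximizer of scale $1$. Then
$$h\le C\omega(|x|)^{\frac N2+\theta},\qquad\text{so that}\quad g\le C\cM .$$
Moreover, $\int_{1/L<|x|<L}g\,dx\ge c$ for some $L=L(n,s,\sigma)\ge5$.
\end{lemma}
\begin{proof}
Put $v=h^{p-1}$, so that $h=v^{q-1}$ and $\|v\|_{L_q(\fm)}=1$. By (\ref{EL}), $v\le C\bar\kk v^{q-1}$. If $v\in L_m$ with $m\ge q$, then (\ref{young}) lowers $1/m$ by a fixed amount, because $\frac{q-2}m\le\frac{2\sigma}n<\frac{2s'}n$. After finitely many steps, $v\le C$. Together with Lemma \ref{tight}, this gives the last assertion.

By Lemma \ref{tight} and H\"older's inequality, $v(x)\to0$ as $\omega(|x|)\to0$, at a rate depending only on $n,s,\sigma$. Put $\nu'=(\frac N2+\theta)/(q-1)<\nu$. Then $\bar\kk1\le C$ and $\bar\kk\omega^{\nu'}\le C\omega^{\nu'}$. So for every $\delta>0$
$$v\le\delta\,\bar\kk v+C(\delta)\,\omega^{\nu'}.$$
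Iterating this with a small $\delta$ gives $v\le C\omega^{\nu'}$.
\end{proof}

\begin{lemma}\label{Phi}
There is a maximizer $\Phi$ in $H$ that is radial in $x'$ and satisfies
$$G_H\Phi\asymp\frac{x_n}{(1+|x|)^N},\qquad\Phi\le C\frac{x_n}{|x|}\cM(|x|),\qquad|\nabla\Phi|\le\frac{C\Phi}{x_n}.$$
\end{lemma}
\begin{proof}
By Theorem \ref{compact} and Lemmas \ref{sym} and \ref{decay}, there is a maximizer $\Phi=\Phi^*$ of scale $1$. Put $u=G_H\Phi$. By (\ref{EL}), $\Phi=c|x|^{(\sigma-s)q}u^{q-1}$. Formula (\ref{lift}) gives $u\ge cx_n(1+|x|)^{-N}$. It also shows that (\ref{kbar}) holds for $H$ with $\nu=\frac N2$. So Lemma \ref{decay} yields $|x|^{\frac{n-2s}2}u\le C\omega(|x|)^{N/2}$.

Fix $r>0$ and put $u_r(x)=r^{\frac{n-2s}2}u(rx)=G_H\Phi_{1/r}(x)$. On the shell $\frac18<|x|<8$, both $u_r$ and $\Phi_{1/r}=c|x|^{(\sigma-s)q}u_r^{q-1}$ are $O(\omega(r)^{N/2})$. Split $\Phi_{1/r}$ by a radial cut-off supported in this shell.

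By (\ref{lift}), the potential of the remote part has gradient $O(\omega(r)^{N/2})$ on a smaller shell. Reflect the local part oddly. The operator $\int_0^1t^{s-1}e^{t\Delta}dt$ raises the H\"older exponent by any amount less than $2s$, and the times $t\ge1$ contribute a smooth term with the same bound. Finally, $|u|^{q-2}u$ is a $C^1$ function of $u$. So finitely many steps on shrinking shells give $u_r\in C^1$ and $|\nabla u_r|\le C\omega(r)^{N/2}$ on $|x|=1$.

This means $|\nabla u|\le C(1+|x|)^{-N}$. Since $u=0$ on $\partial H$, all three estimates follow.
\end{proof}

For $x'\ne0$ put
$$\mathcal V(x'):=[\partial_{x_n}P^H\Phi,\partial_{x_n}P^H\Phi](x',0),\qquad\mathcal K(|x'|):=|\mathbb S^{n-2}|\,|x'|^n\,\mathcal V(x').$$
By (\ref{lift}), $\partial_{x_n}P_t^H\Phi(x',0)\ge ct^{-\frac n2-1}$ for $t\ge|x'|^2\ge1$. Together with Lemma \ref{bdry} and (\ref{XiXi}), this gives
\begin{equation}\label{Kbound}
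0\le\mathcal K\le C\kappa,\qquad\mathcal K(r)\ge cr^{-N}\quad\text{for }r\ge1 .
\end{equation}

\section{Attainability of $\cS(\Omega)$}
\begin{theorem}\label{suff}
There is $C_0=C_0(n,s,\sigma)>0$ such that (\ref{cond}) implies $\cS(\Omega)<\cS(H)$. In particular, $\cS(\Omega)$ is then attained.
\end{theorem}
\begin{proof}
Condition (\ref{cond}) is preserved by dilations and depends only on $F$ near $0$. So we may assume that $F\in C^1(\R^{n-1})$, that $|\nabla F|\le\frac12$, that $F=0$ for $|x'|\ge6$, and that the shear $\Theta(x):=x+F(x')e_n$ maps $H\cap\mathbb B_3$ into $\Omega$.

Take a smooth $\mathfrak r$ with $\mathfrak r'>0$, $\mathfrak r(r)=r$ for $r\le2$, and $\mathfrak r(r)=3-r^{-1/2}$ for $r\ge4$. Put
$$\Psi(x):=\Theta\Big(\mathfrak r(|x|)\frac x{|x|}\Big),\qquad J:=\det D\Psi,\qquad\widetilde g:=(gJ^{-1/2})\circ\Psi^{-1}.$$
Then $\Psi$ embeds $H$ in $\Omega$, and $J$ is smooth since $\det D\Theta=1$. Our trial function is $\widetilde{\Phi_\eps}$, $0<\eps\le1$. Set
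\begin{gather*}
\mathcal A_1:=\int_HF\frac{x_n}{|x|^2}\,|x|^{(s-\sigma)p}\Phi_\eps^p\,dx,\qquad\mathcal A_2:=-\int_0^6\frac{f(\tau)}{\tau^2}\,\mathcal K\Big(\frac\tau\eps\Big)d\tau,\\
\cR:=\eps^N+\int_0^6\frac{f_2(\tau)}\tau\,\kappa\Big(\frac\tau\eps\Big)d\tau .
\end{gather*}
In Sec.~7 we prove that
\begin{align}
\|\widetilde{\Phi_\eps}\|_*^2&\le1+2(s-\sigma)\mathcal A_1+C\cR,\label{den}\\
\cE_\Omega[\widetilde{\Phi_\eps}]&\ge\cT_0\big(1+2(s-\sigma)\mathcal A_1\big)+\mathcal A_2-C\cR.\label{num}
\end{align}

Suppose that $\cT(\Omega)\le\cT_0$. Then $\mathcal A_2\le C\cR$ for $\eps\le1$. Since $|f(\tau)|\le\tau$, we also have $|\mathcal A_2|\le C$ for all $\eps$. Hence, for every $\eps>0$,
\begin{equation}\label{alleps}
-\int_0^6\frac f{\tau^2}\,\mathcal K\Big(\frac\tau\eps\Big)d\tau\le C_1\int_0^6\frac{f_2}\tau\,\kappa\Big(\frac\tau\eps\Big)d\tau+C_1\min(\eps^N,1).
\end{equation}
We average this inequality over $\eps$. For $\phi=\mathcal K$ and $\phi=\kappa$ put
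$$Z_\phi(t):=\int_0^\infty\min(1,t/r)^{N+\frac\theta2}\,r^N\phi(r)\,\frac{dr}r .$$
By (\ref{Kbound}), both functions are $\asymp t^{N+\theta/2}$ for $t\le1$ and $\asymp1+\log t$ for $t\ge1$. They increase, and $tZ_\phi'(t)\le C$. Choose $C_0$ so that $C_1Z_\kappa\le C_0Z_{\mathcal K}$.

For $l\in(0,\frac12)$, integrate (\ref{alleps}) against $\eps^{-N-1}\min(1,\eps/l)^{N+\theta/2}d\eps$. All integrals converge absolutely, and we get
$$-\int_0^6\frac{f+C_0\tau f_2}{\tau^{N+2}}\,Z_{\mathcal K}(\tau/l)\,d\tau\le C\log\frac1l .$$
The left-hand side equals $\int_0^6I(r)\,d_rZ_{\mathcal K}(r/l)$, where $I(r):=-\int_r^6(f+C_0\tau f_2)\tau^{-N-2}d\tau$. By (\ref{cond}), for each $M$ we have $I\ge M$ on some interval $(0,r_M)$, and $I$ is bounded on $[r_M,6]$. So the left-hand side is at least $cM\log\frac1l-C(M,F)$. For large $M$ this is a contradiction as $l\to0$. Thus $\cT(\Omega)>\cT_0$, and Theorem \ref{compact} applies.
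\end{proof}

\section{Non-existence results and the criterion}
The converse is governed by the excess of the solid angle,
$$\fe(r):=\frac{|\Omega\cap\mathbb S_r|}{|\mathbb S_r|}-\frac12 .$$
For small $r$ it is related to $f$ by
\begin{equation}\label{ef}
\Big|\fe(r)+\frac{|\mathbb S^{n-2}|}{|\mathbb S^{n-1}|}\,\frac{f(r)}r\Big|\le Cl\,\frac{f_1(r)}{r^2},\qquad l:=\max_{|x'|\le r}|\nabla F| .
\end{equation}
Indeed, the meridian of $\mathbb S_r$ in a direction $\zeta\in\mathbb S^{n-2}$ meets $\partial\Omega$ at one latitude $\varphi$, given by $r\sin\varphi=F(r\zeta\cos\varphi)$. Here $|\varphi|\le Cl$ and $|\sin\varphi-F(r\zeta)/r|\le l\varphi^2$. So $\int_0^\varphi\cos^{n-2}t\,dt=F(r\zeta)/r+O(lF^2(r\zeta)/r^2)$, and integration in $\zeta$ gives (\ref{ef}).

\begin{theorem}\label{nonex}
Assume one of the following conditions.
\begin{enumerate}
\item[(a)] $\int_0^{r_0}\fe_+(r)\,r^{-N-1}dr<\infty$.
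\item[(b)] $F=F_0+o(|x'|^k)$, where $1<k<1+\frac N2$ and $F_0$ is continuous, positively homogeneous of degree $k$ and not radial. Moreover, $\limsup_{r\to0}r^{2-2k}\fe(r)\le c_1$, where $c_1=c_1(n,s,\sigma,F_0)>0$ is small enough.
\end{enumerate}
Then there is $R>0$ with the following property. If a domain $\Omega'\subset\Omega\cap\mathbb B_R$ coincides with $\Omega$ near the origin, then $\cS(\Omega')=\cS(H)$ and $\cS(\Omega')$ is not attained.
\end{theorem}
\begin{proof}
It suffices to show that $U:=\Omega\cap\mathbb B_R$ has no maximizer for small $R$. Indeed, Theorem \ref{compact} then gives $\cT_0\le\cT(\Omega')\le\cT(U)=\cT_0$, and a maximizer for $\Omega'$ would be one for $U$.

Let $R$ be so small that $U\subset K$. Suppose that $g$ is a maximizer, of scale $\eps<R$. By Lemma \ref{decay}, $g\le C\cM_\eps$, and hence $g^*\le C\cM_\eps$. Also $U^*\subset K\cap\mathbb B_R$. In Sec.~8 we prove that
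\begin{align}
\cE_{U^*}[g^*]&\le\cE_{H\cap\mathbb B_R}[g^*]+C\int_0^R\fe_+(r)\,\kappa\Big(\frac r\eps\Big)\frac{dr}r,\label{gain}\\
\cE_{H\cap\mathbb B_R}[g^*]&\le\cT_0-c(\eps/R)^N.\label{loss}
\end{align}
We also prove there that in case (b), for small $R$ and a suitable half-space $\Pi$ in Lemma \ref{sym},
\begin{equation}\label{pol}
\mathcal D\ge c(F_0)\,\eps^{2k-2}\qquad\text{if }\eps\le R/(2L).
\end{equation}
Since $\cE_U[g]\ge\cT_0$, Lemma \ref{sym}, (\ref{gain}) and (\ref{loss}) give
$$c(\eps/R)^N+\mathcal D\le C\int_0^R\fe_+(r)\,\kappa(r/\eps)\,\frac{dr}r .$$
In case (a) the right-hand side is at most $C\eps^N\int_0^R\fe_+r^{-N-1}dr$. This is impossible for small $R$.

In case (b) the right-hand side is at most $C(k)c_1\eps^{2k-2}$, because $2k-2<N$. If $\eps\le R/(2L)$, this contradicts (\ref{pol}) for small $c_1$. Otherwise $c(2L)^{-N}\le C(k)c_1R^{2k-2}$, which fails for small $R$.
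\end{proof}

\begin{theorem}\label{crit}
\begin{enumerate}
\item Let $f\le0$ and $\tau f_2\le|f|/(2C_0)$ for small $\tau$. Then the boundary forces attainability if and only if
$$\int_0^{r_0}\frac{|f(\tau)|}{\tau^{n-2s+4}}\,d\tau=\infty .$$
\item Let $F\in C^\infty$. Then the boundary forces attainability if and only if (\ref{taylor}) holds for some integer $j$.
\end{enumerate}
\end{theorem}
\begin{proof}
1. If the integral diverges, then (\ref{cond}) holds. If it converges, then so does $\int f_2\,\tau^{-N-1}d\tau$. Since $F(0)=0$,
\begin{equation}\label{hardy}
f_1(\tau)\le\tau\int_0^\tau f_2(r)\,dr ,
\end{equation}
so $\int f_1\,\tau^{-N-3}d\tau$ converges as well. By (\ref{ef}), Theorem \ref{nonex}(a) applies.

2. Let $k\ge2$ be the order of vanishing of $F$ at $0$. Let $j$ be the least index with $\Delta^jF(0)\ne0$. Either may be infinite. By Pizzetti's formula, the Taylor series of $f$ is $\sum c_i\Delta^iF(0)\tau^{2i}$ with $c_i>0$. If $k=\infty$, Theorem \ref{nonex}(a) applies. Let $k<\infty$. Then $\tau f_2=O(\tau^{2k-1})$, and the error in (\ref{ef}) is $O(r^{3k-3})$.

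Suppose that $k\ge j+1$. Then $\tau f_2=o(|f|)$ and $\fe(r)\sim-c\,\Delta^jF(0)\,r^{2j-1}$. If $\Delta^jF(0)<0$ and $2j\le N+1$, then (\ref{cond}) holds. Otherwise Theorem \ref{nonex}(a) applies.

Suppose that $k\le j$. Then $\fe(r)=O(r^{2k-1})$. The leading Taylor term $F_0$ of $F$ has zero spherical mean, so it is not radial. If $2k-2<N$, Theorem \ref{nonex}(b) applies. If not, then $2k-1>N$ and Theorem \ref{nonex}(a) applies.
\end{proof}

\begin{remark}\label{f2rem}\rm
Let $F=F_0-A|x'|^{2k-1}$, where $1<k<1+\frac N2$ and $F_0\not\equiv0$ is $C^1$, homogeneous of degree $k$, with zero spherical mean. Then $f=-A\tau^{2k-1}$ is negative and varies regularly with an exponent less than $n-2s+3$. The boundary forces attainability for large $A$, by Theorem \ref{suff}. It does not for small $A>0$, by Theorem \ref{nonex}(b). So the term with $f_2$ in (\ref{cond}) is needed, and its order is right.
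\end{remark}

\begin{remark}\label{both}\rm
Every $F$ occurs in some domain where the constant is attained. Indeed, $\cE_K[\Phi]>\cT_0$, so $\cT(V)>\cT_0$ for some domain $V\Subset K$. Join a large dilate of $V$ to $\Omega$, away from the origin, and apply Theorem \ref{compact}.
\end{remark}

\section{Derivation of (\ref{den}) and (\ref{num})}
For $\tau\ge r$ we have $\kappa(\tau)\le(\tau/r)^\theta\kappa(r)$, and $\theta<1$. Together with (\ref{hardy}), this gives
\begin{equation}\label{quad}
\int_HW\,\frac{\kappa(|x|/\eps)}{|x|^n}\,dx\le C\int_{\R^{n-1}}W\,\frac{\kappa(|x'|/\eps)}{|x'|^{n-1}}\,dx'\le C\cR,\qquad W:=|\nabla F|^2+\frac{F^2}{|x'|^2}.
\end{equation}

\medskip\noindent\textbf{The denominator.} Put $m=(s-\sigma)p$. Then $\|\widetilde{\Phi_\eps}\|_*^p=\int_H|\Psi|^m\Phi_\eps^pJ^{1-p/2}dx$. By Lemma \ref{Phi}, $|x|^m\Phi_\eps^p\le C|x|^{-n}\kappa(|x|/\eps)$. So the region $|x|>2$ contributes $O(\eps^N)$, both to this integral and to $\mathcal A_1$. For $|x|\le2$ we have $J=1$ and
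$$|\Psi|^m=|x|^m\Big(1+m\frac{x_nF}{|x|^2}+O\Big(\frac{F^2}{|x|^2}\Big)\Big).$$
By (\ref{quad}), $\|\widetilde{\Phi_\eps}\|_*^p\le1+m\mathcal A_1+C\cR$. Also $\mathcal A_1^2\le C\cR$ and $\cR\le C$. This proves (\ref{den}).

\medskip\noindent\textbf{The numerator.} Fix cut-offs $\zeta_j\in C_0^\infty(H)$ with $0\le\zeta_j\uparrow1$ and $|\nabla\zeta_j|\le C/x_n$, equal to $1$ on any given compact set for large $j$. We first work with $g=\zeta_i^2\Phi_\eps$. By Lemma \ref{Phi}, it satisfies (\ref{class}) uniformly in $i$. For $0<t<T$ put
\begin{gather*}
a:=P^H_tg,\qquad b:=P^H_{T-t}g,\qquad\rho:=ab,\qquad\mathbf a:=\nabla\log a,\qquad\mathbf b:=\nabla\log b,\\
w:=(P_t^\Omega\widetilde g)\circ\Psi,\qquad A:=(D\Psi^\top D\Psi)^{-1}.
\end{gather*}
Then $\partial_t\rho=\operatorname{div}(\rho(\mathbf a-\mathbf b))$, and $\rho=g\,a(T)$ at both $t=0$ and $t=T$. The function $w$ is a bounded weak solution of $J\partial_tw=\operatorname{div}(JA\nabla w)$ with $w(0)=gJ^{-1/2}$. We have
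$$|A|\le C(1+|x|)^3,\qquad|A^{-1}|\le C,\qquad|\nabla\log J|\le C/x_n .$$
By Lemma \ref{fisher},
\begin{equation}\label{rho}
\rho\,\big(|\mathbf a|^2+|\mathbf b|^2+x_n^{-2}\big)\le C\,\Xi_\eps(t,|x|)\,\Xi_\eps(T-t,|x|)\le\frac{C\eps^N|x|^{-2n-2}}{\sqrt{t(T-t)}} .
\end{equation}
By (\ref{XiXi}) and (\ref{rho}), the left-hand side times $(1+|x|)^3$ is integrable over $H\times(0,T)$ for almost every $T$. We consider only such $T$.

\emph{Step 1: a lower bound for the semigroup.} Let $\psi=\log(w+\delta)$, $\delta>0$, and $\zeta=\zeta_j$. Put
$$\mathbf y:=\zeta A^{-1/2}(\mathbf a-\mathbf b)+A^{1/2}\big(\zeta(\mathbf a+\mathbf b-\nabla\log J)+2\nabla\zeta\big).$$
The equations for $\rho$ and $w$ give
\begin{align*}
\frac d{dt}\int\zeta^2\rho\psi&=\int\rho\,\big(|\zeta A^{1/2}\nabla\psi|^2-\mathbf y\cdot\zeta A^{1/2}\nabla\psi\big)-2\int\zeta\rho\psi\,\nabla\zeta\cdot(\mathbf a-\mathbf b)\\
&\ge-\frac14\int\rho|\mathbf y|^2-2\int\zeta\rho\psi\,\nabla\zeta\cdot(\mathbf a-\mathbf b).
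\end{align*}
Integrate in $t$ and let $j\to\infty$. Since $\psi$ is bounded, the terms with $\nabla\zeta$ disappear by dominated convergence.

The same computation for $\psi_0=\log(a+\delta)$, with $A=I$ and $J=1$, shows that $\int\rho\psi_0\big|_0^T=\iint\rho(|\nabla\psi_0|^2-2\mathbf a\cdot\nabla\psi_0)$. This tends to $-\iint\rho|\mathbf a|^2$ as $\delta\to0$. Subtracting, we obtain
$$\int g\,a(T)\log\frac{w(T)J^{1/2}}{a(T)}\,dx\ge-\int_0^T\!\!\int_H\rho Q,$$
where
$$Q:=\tfrac14\big|A^{-1/2}(\mathbf a-\mathbf b)+A^{1/2}(\mathbf a+\mathbf b-\nabla\log J)\big|^2-|\mathbf a|^2 .$$
Since $\log z\le z-1$, it follows that
\begin{equation}\label{picone}
\langle P_T^\Omega\widetilde g,\widetilde g\rangle\ge\langle P_T^Hg,g\rangle-\int_0^T\!\!\int_H\rho Q\,dx\,dt .
\end{equation}

\emph{Step 2: the linear term.} For $|x|\le2$ we have $J=1$ and
$$A\xi\cdot\xi=|\xi'-\xi_n\nabla F|^2+\xi_n^2,\qquad A^{-1}\xi\cdot\xi=|\xi'|^2+(\xi_n+\xi'\cdot\nabla F)^2 .$$
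In this region $4Q=(A^{-1}-I)(\mathbf a-\mathbf b)\cdot(\mathbf a-\mathbf b)+(A-I)(\mathbf a+\mathbf b)\cdot(\mathbf a+\mathbf b)$. Writing $a_n=\partial_{x_n}a$ and $\nabla'=\nabla_{x'}$, we get
$$-\rho Q=\nabla F\cdot(a_n\nabla'b+b_n\nabla'a)+O\big(|\nabla F|^2\rho(|\mathbf a|^2+|\mathbf b|^2)\big).$$
For $|x|>2$, by (\ref{rho}), both $\rho Q$ and the first term on the right are $O\big(\eps^N|x|^{1-2n}(t(T-t))^{-1/2}\big)$. So (\ref{picone}) yields
\begin{equation}\label{smallT}
\begin{split}
\langle P_T^\Omega\widetilde g,\widetilde g\rangle\ge{}&\langle P_T^Hg,g\rangle+L_T-C\eps^N\\
&-C\int_H|\nabla F|^2\int_0^T\Xi_\eps(t,|x|)\,\Xi_\eps(T-t,|x|)\,dt\,dx,
\end{split}
\end{equation}
where $L_T:=\int_0^T\!\int_H\nabla F\cdot(a_n\nabla'b+b_n\nabla'a)\,dx\,dt$.

We now transform $L_T$. The functions $a$ and $b$ decay rapidly, and $\Delta'a=a_t-a_{nn}$, $\Delta'b=-b_t-b_{nn}$. Integrating by parts in $x'$, we see that the inner integral equals
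$$-\int_HF\big(\partial_{x_n}(\nabla'a\cdot\nabla'b-a_nb_n)+a_tb_n-a_nb_t\big)dx=-\int_{\partial H}Fa_nb_n\,dx'-\frac d{dt}\int_HFab_n\,dx .$$
Here we used $a=b=0$ on $\partial H$. Therefore
\begin{equation}\label{LT}
L_T=-\int_{\partial H}F\int_0^Ta_nb_n\,dt\,dx'-2\int_HF\,a(T)\,g_n\,dx .
\end{equation}

\emph{Step 3: large times.} By (\ref{lift}) and (\ref{XiXi}), $a(t)\le C\eps^{N/2}x_nt^{-\frac n2-1}$. In $\int_0^Ta_nb_n\,dt$ we use this bound for the factor whose time exceeds $T/2$. For the other factor we use Lemma \ref{bdry} and $\int_0^\infty\Xi_\eps\,dt=Cr^{\frac N2-n}\kappa(r/\eps)^{1/2}$. Since also $|F||g_n|x_n\le C|x|\cM_\eps$, we get
\begin{equation}\label{largeT}
\begin{split}
\langle P_T^Hg,g\rangle+|L_T|&\le CT^{-\frac n2-1}\Big(\eps^N+\eps^{\frac N2}\int_{|x'|<6}|F|\,|x'|^{\frac N2-n}\kappa(|x'|/\eps)^{\frac12}dx'\Big)\\
&\le CT^{-\frac n2-1}\cR .
\end{split}
\end{equation}
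The last step follows from the Cauchy inequality and (\ref{quad}).

\emph{Step 4: conclusion.} Integrate against $T^{s-1}dT/\Gamma(s)$. For $T\le1$ use (\ref{smallT}). For $T>1$ use $\langle P_T^\Omega\widetilde g,\widetilde g\rangle\ge0$ and (\ref{largeT}), which is integrable because $s<\frac n2+1$. By (\ref{XiXi}), (\ref{quad}) and (\ref{LT}),
$$\cE_\Omega[\widetilde g]\ge\cE_H[g]-\int_{\partial H}F\,[a_n,a_n]\,dx'-2\int_HF\,G_Hg\;g_n\,dx-C\cR .$$
Let $i\to\infty$. Lemma \ref{Phi} and (\ref{Kbound}) provide integrable majorants. The first term on the right tends to $\cT_0$. The second tends to $-\eps^{-n}\int F(x')\mathcal V(x'/\eps)\,dx'=\mathcal A_2$. By (\ref{EL}), the third tends to
$$-\frac{2\cT_0}p\int_HF\,|x|^{(s-\sigma)p}\,\partial_{x_n}(\Phi_\eps^p)\,dx=2(s-\sigma)\cT_0\,\mathcal A_1 .$$
This proves (\ref{num}).

\section{Derivation of (\ref{gain}), (\ref{loss}) and (\ref{pol})}
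\textbf{Proof of (\ref{gain}).} We show that for every open $V\subset K$ and every $0\le g\le\cM_\eps$
\begin{equation}\label{volume}
\cE_V[g]\le\cE_{V\cap H}[g]+C\int_{V\setminus H}|x|^{-n}\kappa(|x|/\eps)\,dx .
\end{equation}
Applied to $V=U^*$ and a multiple of $g^*$, this is (\ref{gain}).

Fix a compact $\cC\subset V$, a small $\delta>0$ and $\vartheta\in(0,1)$. Put $\alpha_j=(j+\vartheta)\delta$ for $j\ge0$. The spheres $\partial D_\alpha$ are the level sets of $-x_n/|x|^2$, and the gradient of this function has length $|x|^{-2}$. So, for small $\delta$, the points $x\in\cC\cap D_{\alpha_{j+1}}\setminus D_{\alpha_j}$ satisfy
$$d_{\alpha_{j+1}}(x)\le2\delta|x|^2,\qquad\alpha_{j+1}|x|\le2 .$$
A path in $\cC$ either lies in $D_\delta$, or lies in $U_{\alpha_{j+1}}$ but not in $U_{\alpha_j}$ for some $j$. This leaves three kinds of paths.

1. Paths in $\cC\cap D_\delta$. As $\delta\to0$, their measure tends to $\mu_g(\gamma\subset\cC\cap\overline H)\le\cE_{V\cap H}[g]$.

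2. Paths in $U_{\alpha_{j+1}}$ that start outside $D_{\alpha_j}$. By Lemma \ref{bdry}, their measure, summed over $j$, is at most
$$C\int_\cC g(x)\int_0^\infty t^{s-1}\min\big(\delta|x|^2\,\Xi_\eps(t,|x|),\,P_t^Kg(x)\big)\,dt\,dx .$$
This tends to $0$ with $\delta$, because $\cE_K[g]<\infty$.

3. Paths in $U_{\alpha_{j+1}}$ that start in $U_{\alpha_j}$ and first leave it at a point $\xi\in\cC\cap\partial D_{\alpha_j}$. On a smooth part of the boundary, the joint density of the exit time and the exit point is the inner normal derivative of the heat kernel. By the strong Markov property, Lemma \ref{bdry} and (\ref{XiXi}), the measure of these paths is at most
$$\int_{\cC\cap\partial D_{\alpha_j}}\big[\partial_{\vec n}P^{U_{\alpha_j}}g,\,P^{U_{\alpha_{j+1}}}g\big](\xi)\,dS\le C\delta\int_{\cC\cap\partial D_{\alpha_j}}|\xi|^{2-n}\kappa(|\xi|/\eps)\,dS .$$
Sum over $j$ and average over $\vartheta$. By the coarea formula, the result is $C\int_{\cC\setminus H}|x|^{-n}\kappa(|x|/\eps)\,dx$.

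Letting $\delta\to0$ and then $\cC\uparrow V$ gives (\ref{volume}).

\medskip\noindent\textbf{Proof of (\ref{loss}).} By dilation we may take $R=1$. Then $H\cap\mathbb B_1$ lies in the slab $0<x_n<1$. For $x,y\in H\cap\mathbb B_1$ and $T\ge1$, the heat kernel of the slab is at most $Ce^{-T}x_ny_n$, while $\hk_T^H\ge cT^{-\frac n2-1}x_ny_n$. So their difference is at least $cx_ny_n$ for $T$ in a fixed unit interval. Hence
$$\cE_{H\cap\mathbb B_1}[g^*]\le\cE_H[g^*]-c\Big(\int_Hx_ng^*dx\Big)^2 .$$
We have $\cE_H[g^*]\le\cT_0$. On each sphere $g^*$ decreases away from the pole, so
$$\int_Hx_ng^*dx\ge c\int|x|\,g\,dx\ge c\eps^{N/2}$$
by Lemma \ref{decay}. This proves (\ref{loss}).

\medskip\noindent\textbf{Proof of (\ref{pol}).} Here constants may depend on $F_0$. Dilate so that $g$ has scale $1$, and put $\delta=\eps^{k-1}$. All terms $o(1)$ below are uniform in $\mathbb B_{2L}$ as $\eps\to0$.

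Reflections generate the orthogonal group, and $F_0$ is not radial. So there are unit vectors $\mathbf e,z\in\R^{n-1}$ with $z\cdot\mathbf e>0$ and
$$\Lambda:=F_0(z)-F_0(\pi_0z)\ne0,$$
where $\pi_0$ is the reflection in $\mathbf e^\perp$. We take the slightly tilted half-space
$$\Pi:=\{x'\cdot\mathbf e+\mathfrak t\delta x_n>0\},\qquad\mathfrak t:=\frac\Lambda{2\,z\cdot\mathbf e}.$$
Then $(\pi x)'=\pi_0x'+O(\delta)$ and $(\pi x)_n=x_n-2\mathfrak t\delta\,x'\cdot\mathbf e+O(\delta^2)$. So in $\mathbb B_{2L}$
\begin{align*}
x\in U&\iff x_n>\delta\big(F_0(x')+o(1)\big),\\
x\in\pi U&\iff x_n>\delta\big(F_0(\pi_0x')+2\mathfrak t\,x'\cdot\mathbf e+o(1)\big).
\end{align*}
At $x'=rz$ the two brackets differ by $\Lambda(r^k-r)+o(1)$. This has opposite signs at the points $z_1=z/2$ and $z_2=2z$.

Hence there are small fixed discs $B_i\Subset\{x'\cdot\mathbf e>0\}$ about $z_i$, and heights $y_i=O(\delta)$, with the following property. One of the sets $U$, $\pi U$ contains $B_i\times(y_i,3)$, and the other does not meet $B_i\times(y_i,y_i+c\delta)$. The roles of the two sets are opposite for $i=1$ and $i=2$.

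Let $B_i'$ be the concentric disc of half the radius, and put $Y_i=B_i'\times[1,2]$. Call a path of duration $1$ an \emph{$i$-dip} if it starts and ends in $Y_i$, stays in $B_i\times(y_i,3)$, and goes below the height $y_i+c\delta$.

From any point of $Y_i$, an $i$-dip has probability at least $c\delta$. Indeed, the horizontal component is independent of the vertical one, and it meets its requirements with probability at least $c$. The vertical component reaches $y_i+c\delta$ before time $\frac12$, without reaching $3$, with probability at least $c$. From there it stays in $(y_i,3)$ and ends in $[1,2]$ with probability at least $c\delta$.

By Lemma \ref{decay}, $g$ is bounded on the shell $\frac1L<|x|<L$ and has integral at least $c$ over it. So for a small fixed $d$ and small $\eps$, the set
$$Y_0:=\{|x|\le L,\ x_n\ge d,\ x'\cdot\mathbf e\ge d\}$$
satisfies $\int_{Y_0}g_\vee\,dx\ge c$. Fix a domain $V\Subset\mathbb B_{2L}\cap\{x_n>0,\ x'\cdot\mathbf e>0\}$ that contains $Y_0$, $Y_1$ and $Y_2$. For small $\eps$ we have $V\subset\Pi\cap U$. Also $\hk^V_t\ge c$ on $Y_0\cup Y_1\cup Y_2$ for $t\in[1,2]$.

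Consider the paths of duration $T\in[5,6]$ that consist of five successive pieces: a passage in $V$ from $Y_0$ to $Y_1$, a $1$-dip, a passage in $V$ to $Y_2$, a $2$-dip, and a passage in $V$ back to $Y_0$. Each of the first four pieces has duration $1$. These paths stay in $\Pi\cap(U\cup\pi U)$ and leave both $U$ and $\pi U$. By the Markov property,
$$\mathcal D\ge c\,\delta^2\Big(\int_{Y_0}g_\vee\,dx\Big)^2\ge c\,\eps^{2k-2}.$$
This proves (\ref{pol}).

\end{document}
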